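\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Par}{\operatorname{Parbun}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HH}{\mathrm{H}^0}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lw}{\mathcal{L}_{\vec{w}}}
\newcommand{\CB}{\mathcal{V}^{\dagger}}
\newcommand{\Mbar}{\overline{\mathrm{M}}_{0,n}}

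\title[Rank reduction via determinants of cohomology]
{Rank Reduction of Conformal Blocks via Determinants of Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a simple, simply connected complex algebraic group. Schuster proved that a space of
genus zero conformal blocks for $G$ factors into conformal blocks of smaller rank when its weights
lie on a face of the multiplicative eigenvalue polytope given by a Gromov--Witten invariant equal
to one. We give a short proof of this theorem, for faces of every degree and for weights anywhere
in the closed alcove. A theta function for a Levi subgroup defines a rational theta function for
$G$, and we show that it has no poles by comparing the determinants of cohomology of a
torsion-free sheaf and of its reflexive hull. Parahoric bundles, ramified covers,
compactifications and semistability are not used.
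\end{abstract}
\maketitle

\section{Introduction}

A simple Lie algebra $\g$, a level $\ell$, and dominant weights $\lambda_1,\ldots,\lambda_n$ of
level $\ell$ placed at distinct points of $\mathbb{P}^1$ determine a finite dimensional space of
conformal blocks $\CB_{\g,\vec w}$, where $\vec w=(\lambda_1,\ldots,\lambda_n,\ell)$. Up to
scaling, the data for which this space is nonzero are the rational points of the
\emph{multiplicative eigenvalue polytope} of the simply connected group $G$ with Lie algebra $\g$.
The faces of this polytope are governed by the quantum cohomology of the varieties $G/P$
\cite{TW,BK}.

Schuster \cite{Sch} showed that on a regular facet of the polytope, $\CB_{\g,\vec w}$ is a tensor
product of conformal blocks for the simple factors of a Levi subgroup. The corresponding rule for
tensor product invariants is due to King, Tollu and Toumazet \cite{KTT} and Derksen and Weyman
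\cite{DW} in type A, and to Roth \cite{Roth} in general. Ressayre \cite{Res2} extended it to
branching multiplicities. The purpose of this paper is to give a simpler proof of Schuster's
theorem.

\subsection{The reduction rule}

Let $\mathcal{A}$ be the fundamental alcove, and define $\mu_i\in\mathcal{A}$ by
$\ell\mu_i^*=\lambda_i$, where $*$ denotes duality for the normalized Killing form (see section
\ref{Notation} for notation). Fix a maximal standard parabolic $P$, elements
$u_1,\ldots,u_n\in W^P$, and an integer $d\geq 0$. We consider two conditions:
\begin{gather}
\text{the coefficient of $q^d[\mathrm{pt}]$ in
$\sigma_{u_1}\ast\cdots\ast\sigma_{u_n}\in\mathrm{QH}^*(G/P)$ is $1$;}\label{GW}\\
\sum_{i=1}^n\langle\omega_P,u_i^{-1}\lambda_i\rangle=\ell d.\label{Face}
\end{gather}
By a theorem of Teleman and Woodward \cite{TW}, each \emph{regular} facet of the polytope, meaning
one that meets the interior of $\mathcal{A}^n$, is cut out by \eqref{Face} for some data
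satisfying \eqref{GW}.

Let $L$ be the Levi factor of $P$. Its derived group $L'$ is a product $\prod_b G_b$ of at most
three simple, simply connected groups. Let $m_b$ be the Dynkin index of $\g_b$ in $\g$, so that the
normalized form of $\g$ restricts to $m_b$ times that of $\g_b$. Let $Z_0$ be the connected center
of $L$, and $k_L$ the degree of the isogeny $Z_0\to L/L'$. Following \cite{BK}, choose an element
$\mu_P$ of the coroot lattice with
\[
|\omega_P(\mu_P)|=1,\qquad \alpha(\mu_P)\in\{0,1\}\ \text{ for all positive roots $\alpha$ of $L$}.
\]
One is obtained by moving $\pm\alpha_P^\vee$ into the fundamental alcove of $L$ with the affine
Weyl group of $L$. Finally, let $d_0\geq0$ be any integer with
$d+d_0\,\omega_P(\mu_P)\equiv0\pmod{k_L}$.

\begin{thm}[Schuster]\label{Main}
Assume \eqref{GW} and \eqref{Face}. For any distinct points
$p_1,\ldots,p_{n+d_0}\in\mathbb{P}^1$ there is a natural isomorphism
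\[
\CB_{\g,\vec w}(p_1,\ldots,p_n)\;\cong\;\bigotimes_b\CB_{\g_b,\vec w_b}(p_1,\ldots,p_{n+d_0}),
\]
where $\vec w_b$ consists of:
\begin{enumerate}
\item the restrictions to $\g_b$ of $u_1^{-1}\lambda_1,\ldots,u_n^{-1}\lambda_n$;
\item $d_0$ copies of the restriction of $\ell\mu_P^*$;
\item the level $m_b\ell$.
\end{enumerate}
\end{thm}

The isomorphism is pullback of generalized theta functions along an explicit morphism of moduli
stacks.

\begin{rmk}
This contains Theorems 1.1, 1.5 and 1.9 of \cite{Sch}. It is not necessary to assume that $\vec w$
lies in the polytope. Each weight in (1) and (2) pairs with the positive roots of $L$ to a number
in $[0,\ell]$, so its restriction to $\g_b$ is dominant of level $m_b\ell$.
\end{rmk}

When $d=0$ we take $d_0=0$. The consequence for the bundles of conformal blocks $\mathbb{V}$ then
follows as it does in \cite{Sch}.

\begin{cor}[Schuster]\label{Bundles}
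If $d=0$ and $n\geq3$, then $\mathbb{V}_{\g,\vec w}\cong\bigotimes_b\mathbb{V}_{\g_b,\vec w_b}$
on $\Mbar$.
\end{cor}

\subsection{Outline of the proof and comparison with earlier work}

Conformal blocks are the sections of a line bundle $\Lw$ on the stack $\Par_G$ of parabolic
bundles. Like Schuster, we use the correspondence
\[
\Par_G\xleftarrow{\ \pi\ }\cC\xrightarrow{\ \xi\ }\Par_L(d),
\]
where $\cC$ classifies $P$-reductions of degree $d$ in relative position $u_1,\ldots,u_n$. This
framework was introduced by Ressayre \cite{Res1} and adapted to bundles by Belkale and Kumar
\cite{BK}. By \eqref{Face}, sections on $\cC$ are the same as sections on $\Par_L(d)$. By
\eqref{GW}, $\pi$ is birational. Since $\pi$ need not be proper, the difficulty is to show that
the rational section on $\Par_G$ defined by a section on $\cC$ has no poles.

In \cite{Sch} this is done by enlarging $\cC$ to a stack that is proper over the semistable locus.
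That argument requires the descent of conformal blocks to stacks of parahoric bundles, the
Balaji--Seshadri correspondence with equivariant bundles on a ramified cover \cite{BS}, the
lifting of families of reductions to the cover, a lemma of Holla and Narasimhan \cite{HN}, and
Teleman's theorem on extending sections from the semistable locus \cite{Tel}. Later work on these
faces by Belkale and Kiers \cite{BKi2} compactifies $\cC$ by stable maps.

We check the absence of poles directly, at the local ring $R$ of a prime divisor. There we have a
parabolic bundle $E$ on the surface $\mathbb{P}^1_R$, with a $P$-reduction on the generic fiber.
The reduction extends outside finitely many points, and its Levi quotient extends to a bundle $F$
on the whole surface. A power of $\Lw$ is the determinant of cohomology of a vector bundle $V(E)$.
The reduction filters $V(E)$, and $\gr V(E)$ is a subsheaf of finite colength in the vector bundle
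attached to $F$. Consequently a section that is regular at $F$ is regular at $E$. This argument,
which consists of section \ref{DetSec} and section \ref{Poles}, replaces all the tools from
\cite{Sch} listed above.

Its ingredients have precedents. Ressayre's proof of the branching rule \cite{Res2} also ends by
excluding poles, in his case by a coordinate computation on Schubert varieties. Proposition
\ref{Det} is a form of the parabolic determinant formula (compare \cite{BR} and
\cite[\S6]{BK}). The extension of the Levi bundle is familiar from Drinfeld's compactification
\cite{BG}. Determinants of cohomology have been compared over discrete valuation rings in the
study of semistability, for instance in \cite{Fal,Hei,HLHJ}. The remaining steps, Levification and
the passage from $L$ to $L'$, are due to Belkale and Kumar \cite[\S\S7--8]{BK}. We include their
proofs, and we use no result of \cite{Sch}.

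\subsection{Outline of the paper}

Section \ref{Prelim} states the standard results that we quote. Section \ref{DetSec} proves two
facts about determinants of cohomology. Section \ref{PRed} shows that sections extend from $\cC$
to $\Par_G$, and section \ref{Conclusion} deduces Theorem \ref{Main} and Corollary \ref{Bundles}.

\subsection{Notation and conventions}\label{Notation}

We work over $\C$ and write $X=\mathbb{P}^1$ and $X_S=X\times S$. Fix a maximal torus and a Borel
subgroup $T\subset B\subset G$, with Lie algebras $\h\subset\mathfrak{b}\subset\g$. Let $W$ be the
Weyl group, $\Phi$ the set of roots, $\theta$ the highest root, and $\g_\alpha$ the root spaces,
with $\g_0=\h$. The Killing form is normalized by $\langle\theta,\theta\rangle=2$, and
$\nu^*=\langle\nu,\cdot\rangle$ for $\nu\in\h$. If $h^\vee$ is the dual Coxeter number, then
\begin{equation}\label{Killing}
\sum_{\alpha\in\Phi}\alpha=0,\qquad \sum_{\alpha\in\Phi}\alpha(\nu)\,\alpha=2h^\vee\nu^*.
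\end{equation}
The alcove $\mathcal{A}$ consists of those $\mu\in\h$ with $0\leq\alpha(\mu)\leq1$ for every
positive root $\alpha$.

Write $P=L\ltimes U$ with $T\subset L$, and $B_L=B\cap L$. Let $\alpha_P$ be the simple root that
is not a root of $L$, and $\omega_P$ the corresponding fundamental weight. It generates the
character group of $L$, so $L'=\ker\omega_P$. Let $x:\mathbb{G}_m\to Z_0$ be the isomorphism with
$\alpha_P(x)>0$. Then $x^*$ is a positive multiple of $\omega_P$, and $k_L=\omega_P(x)$. Let $W_P$
be the Weyl group of $L$, and $W^P$ the set of shortest representatives of $W/W_P$. For
$u\in W^P$ we have $L\cap u^{-1}Bu=B_L$, and $\sigma_u$ denotes the class of the closure of the
Schubert cell $C_u=BuP/P$.

The \emph{degree} of a $P$-bundle or an $L$-bundle on $X$ is the degree of the line bundle
associated with $-\omega_P$. If $\cN$ is a line bundle on a stack, $s$ is a section, and $E$ is an
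$S$-point, then $\cN(E)$ and $s(E)$ denote their pullbacks to $S$.

\section{Preliminaries on quantum cohomology and conformal blocks}\label{Prelim}

\subsection{Quantum cohomology}

We use \eqref{GW} only through its enumerative meaning.

\begin{thm}[{\cite[\S10]{FP}}]\label{Count}
Let $p_1,\ldots,p_n\in X$ be distinct. If \eqref{GW} holds, then for general
$g_1,\ldots,g_n\in G$ there is exactly one map $f:X\to G/P$ of degree $d$ with
$f(p_i)\in g_iC_{u_i}$ for all $i$.
\end{thm}

\subsection{Conformal blocks as generalized theta functions}

For a connected reductive group $H$ with Borel subgroup $B_H$, let $\Par_H$ be the stack of
\emph{parabolic bundles}, that is, $H$-bundles $E$ on $X$ with a flag in $E_{p_i}/B_H$ for
$1\leq i\leq n$. It is smooth, and its components are indexed by $\pi_1(H)$ \cite{DS,Hof}. In
particular $\Par_G$ is irreducible, and so is the substack $\Par_L(d)\subset\Par_L$ of bundles of
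degree $d$.

Let $V$ be a coherent sheaf on $X_S$, and assume that $V$ is flat over $S$ or that $S$ is regular.
The \emph{determinant of cohomology} of $V$ is the line bundle
$D(V)=(\det R\,\mathrm{pr}_{S*}V)^{-1}$ on $S$. It is multiplicative in short exact sequences
\cite{KM}. For a character $\lambda$ of $T$, let $\cL_i(\lambda)$ be the line bundle on $\Par_G$
associated with $-\lambda$ and the $B$-torsor defined by the $i$th flag.

\begin{thm}[{\cite{KNR,LS,Sor}}]\label{Theta}
There is a line bundle $\cL$ on $\Par_G$ with $\cL^{2h^\vee}\cong D(\ad E)$, where $E$ is the
universal bundle, such that every line bundle on $\Par_G$ has the form
\[
\Lw=\cL^\ell\otimes\cL_1(\lambda_1)\otimes\cdots\otimes\cL_n(\lambda_n)
\]
for an integer $\ell$ and characters $\lambda_i$. If $\ell>0$ and the $\lambda_i$ are dominant
with $\langle\lambda_i,\theta\rangle\leq\ell$, there is a natural isomorphism
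$\HH(\Par_G,\Lw)\cong\CB_{\g,\vec w}$.
\end{thm}

For a cocharacter $\nu$ of $T$, let $\cO(\nu)$ be the $T$-bundle that associates
$\cO_X(\chi(\nu))$ with each character $\chi$. A \emph{split} parabolic bundle is one induced from
some $\cO(\nu)$, with $T$-fixed flags $v_1B,\ldots,v_nB$, where $v_i\in W$. The torus $T$ acts on
it by automorphisms.

\begin{lemma}\label{Weight}
For arbitrary $\ell$ and $\lambda_i$, the torus $T$ acts on the fiber of $\Lw$ at this split
bundle by the character $-\ell\nu^*-\sum_i v_i\lambda_i$.
\end{lemma}
\begin{proof}
The character on $\cL_i(\lambda_i)$ is $-v_i\lambda_i$. The summand of $\ad E$ of weight
$\alpha\in\Phi$ is $\cO_X(\alpha(\nu))$. By Riemann--Roch and \eqref{Killing}, the character on
$D(\ad E)$ is $-\sum_\alpha(\alpha(\nu)+1)\alpha=-2h^\vee\nu^*$. Hence the character on $\cL$ is
$-\nu^*$.
\end{proof}

\section{Determinants of cohomology}\label{DetSec}

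In this section we write a power of $\Lw$ as the determinant of cohomology of a vector bundle on
$X$, and we prove an inequality for such determinants over a discrete valuation ring.

\subsection{A power of $\Lw$ as a determinant}

Put $M=6\ell$ and $N=12h^\vee$. Then $M\alpha(\mu_i)=6\langle\lambda_i,\alpha\rangle$ is an
integer for every root $\alpha$. Let $E\in\Par_G(S)$, and let $z$ be a coordinate at $p_i$. Call
an \'etale local section $e$ of $E$ near $p_i\times S$ an \emph{adapted frame} if the $i$th flag
is $e(p_i)B$.

\begin{defin}
For $1\leq a\leq M$, let $V_a(E)\subset\ad E$ be the locally free subsheaf that equals $\ad E$ away
from the marked points, and that in an adapted frame at $p_i$ is generated by the subspaces
\begin{equation}\label{Lattice}
z^k\g_\alpha\qquad\text{with}\quad k\in\Z,\quad\alpha\in\Phi\cup\{0\},\quad
k+\alpha(\mu_i)\geq a/M.
\end{equation}
Put $V(E)=\bigoplus_aV_a(E)$, and let $\cD$ be the line bundle $E\mapsto D(V(E))$ on $\Par_G$.
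\end{defin}

Let us check that the frame does not matter. As $|\alpha(\mu_i)|\leq1$, the inequality in
\eqref{Lattice} fails for $k<0$ and holds for $k\geq2$, so it defines a subspace of
$\g[z]/(z^2)$. Modulo $z^2$, the adapted frames form a torsor under the preimage $I$ of $B$ in
$G(\C[z]/(z^2))$. This group is connected. Because $\mu_i\in\mathcal{A}$, its Lie algebra
$\mathfrak{b}\oplus z\g$ is a sum of spaces $z^k\g_\beta$ with $k+\beta(\mu_i)\geq0$. So $I$
preserves the subspace. This holds equally well on the walls of $\mathcal{A}$.

\begin{prop}\label{Det}
We have $\cD\cong\Lw^N$.
\end{prop}
\begin{proof}
The sheaf $\bigoplus_a\ad E/V_a(E)$ is supported at the marked points. If $J_i$ is the direct
image on $S$ of its part at $p_i$, then
\[
\cD(E)\cong D(\ad E)^M\otimes\bigotimes_i\det J_i,
\]
functorially in $E$. The first factor is $\cL^{2h^\vee M}=\cL^{N\ell}$.

The vector bundle $J_i$ is associated with an $I$-module. A root $\alpha$ occurs in this module
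once for each pair $(k,a)$ with $k\geq0$, $1\leq a\leq M$ and $k+\alpha(\mu_i)<a/M$. The last
inequality can be written
\[
Mk+(M-a)<M-M\alpha(\mu_i),
\]
and its left side takes each nonnegative integer value exactly once. So $\alpha$ has multiplicity
$M-M\alpha(\mu_i)$. By \eqref{Killing}, the determinant of the module has weight
$-2h^\vee M\mu_i^*=-N\lambda_i$. Every character of $I$ factors through $T$, so
$\det J_i\cong\cL_i(\lambda_i)^N$.
\end{proof}

\subsection{Filtered bundles over a discrete valuation ring}

Let $R\supset\C$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$.
Then $X_R$ is a regular surface, and its closed points lie in the special fiber. For a coherent
sheaf $V$ on $X_R$, we regard $D(V)$ as an $R$-lattice in the line $D(V_K)$.

\begin{lemma}\label{Ineq}
Let $V$ and $V'$ be vector bundles on $X_R$, and let $X^\circ\subset X_R$ be the complement of
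finitely many closed points. Suppose given a finite filtration of $V|_{X^\circ}$ by subbundles, and
an isomorphism $\gr(V|_{X^\circ})\cong V'|_{X^\circ}$. Under the resulting identification
$D(V_K)=D(V'_K)$, we have $D(V')\subseteq D(V)$.
\end{lemma}
\begin{proof}
Extend each step of the filtration to $X_R$ by taking all sections of $V$ whose restriction to
$X^\circ$ lies in that step. Then $\gr V$ embeds in the direct image of $V'|_{X^\circ}$, which is
$V'$ by Hartogs' theorem. We obtain an exact sequence
\[
0\to\gr V\to V'\to C\to0
\]
with $C$ supported at finitely many closed points. The only cohomology of $C$ is $\HH(C)$, an
$R$-module of some finite length $c\geq0$. The resolution $\varpi R\to R$ of $R/\varpi$ shows that
$\det(R/\varpi)=\varpi^{-1}R\subset K$. Hence $D(C)=\varpi^cR$, and
\[
D(V')=D(\gr V)\otimes D(C)=\varpi^cD(V).\qedhere
\]
\end{proof}

\section{Beginning of the proof: sections on the stack of $P$-reductions}\label{PRed}

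From now on we assume \eqref{GW} and \eqref{Face}. Put $P_i=P\cap u_i^{-1}Bu_i$. Then $P/P_i$ is
the orbit $Pu_i^{-1}B/B\subset G/B$. The group $P_i$ contains $B_L$, and its image in $L=P/U$ is
$B_L$.

\begin{defin}
Let $\cC$ be the stack of $P$-bundles $Q$ of degree $d$ on $X$ with a point of $Q_{p_i}/P_i$ for
$1\leq i\leq n$. Extension of the structure group gives morphisms
\[
\pi:\cC\to\Par_G,\qquad\xi:\cC\to\Par_L(d),\qquad j:\Par_L(d)\to\cC,
\]
which act on flags by $P/P_i\subset G/B$, by $P/P_i\to L/B_L$, and by $L/B_L\to P/P_i$,
respectively. We have $\xi j=\mathrm{id}$, and we put $\iota=\pi j$.
\end{defin}

The goal of this section is the following extension theorem.

\begin{thm}\label{Extend}
The pullback $\pi^*:\HH(\Par_G,\Lw)\to\HH(\cC,\pi^*\Lw)$ is bijective.
\end{thm}

\subsection{Levification}

The group $Z_0$ acts by automorphisms on every parabolic $L$-bundle. It therefore acts on the
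fibers of any line bundle on $\Par_L$, through a locally constant character.

\begin{lemma}\label{Central}
The group $Z_0$ acts trivially on $\iota^*\Lw$.
\end{lemma}
\begin{proof}
As $\Par_L(d)$ is connected, we may test this at $\cO(-d\alpha_P^\vee)$ with the standard flags.
The image of this point under $\iota$ is split, with flags $u_i^{-1}B$. The character given by
Lemma \ref{Weight} pairs with $\omega_P$ to
$\ell d-\sum_i\langle\omega_P,u_i^{-1}\lambda_i\rangle$. This is zero by \eqref{Face}, so the
character vanishes on $x$.
\end{proof}

The next lemma is the Levification argument of Belkale and Kumar; compare \cite[Lemma 8.2]{BK} and
\cite[Proposition 7.6]{BKi1}.

\begin{lemma}\label{Levi}
Let $\cN$ be a line bundle on $\cC$ such that $Z_0$ acts trivially on $j^*\cN$. Then
$j^*:\HH(\cC,\cN)\to\HH(\Par_L(d),j^*\cN)$ is bijective.
\end{lemma}
\begin{proof}
The homomorphisms $\phi_t(p)=x(t)\,p\,x(t)^{-1}$ extend to a family of endomorphisms of $P$ over
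$t\in\mathbb{A}^1$. They preserve each $P_i$, and $\phi_0$ is the projection to $L$. Let
$Q\in\cC(\Spec A)$. Extending the structure group along $\phi_t$ gives a family
$\widetilde Q\in\cC(\Spec A[t])$, equal to $Q$ at $t=1$ and to $j\xi Q$ at $t=0$. It is
$\mathbb{G}_m$-equivariant for the action $c\cdot[t,e,p]=[ct,e,x(c)p]$, where $e\in Q$ and
$p\in P$. At $t=0$ this is the action of $Z_0$.

Thus $\Gamma=\cN(\widetilde Q)$ is an invertible graded $A[t]$-module, and $\Gamma/t\Gamma$ lies in
degree zero. By the graded Nakayama lemma, $\Gamma=\Gamma_0\otimes_AA[t]$. Evaluation at $t=1$ and
at $t=0$ gives isomorphisms
\[
\cN(Q)\xleftarrow{\sim}\Gamma_0\xrightarrow{\sim}\cN(j\xi Q).
\]
They are functorial in $Q$, so they define an isomorphism $\epsilon:\cN\to\xi^*j^*\cN$. If $s$ is a
global section of $\cN$, then $s(\widetilde Q)$ is invariant and lies in $\Gamma_0$. Therefore
$\epsilon(s)=\xi^*j^*s$, and $\xi^*j^*$ is bijective on global sections. Since $\xi j=\mathrm{id}$,
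the map $\xi^*$ is injective. It follows that $\xi^*$ and $j^*$ are both bijective.
\end{proof}

\subsection{Birationality}

The following observation also goes back to \cite{BK}.

\begin{lemma}\label{Birat}
The stack $\cC$ is smooth and irreducible, and $\pi$ is an isomorphism over a nonempty open
substack $\mathcal{U}\subset\Par_G$.
\end{lemma}
\begin{proof}
The stack of $P$-bundles on a curve is smooth, and $\cC$ is a bundle over its degree $d$ part with
fiber $\prod_iP/P_i$. So $\cC$ is smooth. The families $\widetilde Q$ join every point of $\cC$ to
the image of the connected stack $\Par_L(d)$, so $\cC$ is irreducible.

The parabolic bundles with trivial underlying $G$-bundle form an open substack $[(G/B)^n/G]$ of
$\Par_G$. Its preimage in $\cC$ is $[Y/G]$, where
\[
Y=\{(f,g_1B,\ldots,g_nB)\mid f:X\to G/P\text{ has degree }d,\ f(p_i)\in g_iC_{u_i}\}.
\]
By Theorem \ref{Count}, the general fiber of $Y\to(G/B)^n$ is one point. By the first paragraph
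and the connectedness of $G$, the variety $Y$ is smooth and irreducible. In characteristic zero it
follows that $Y\to(G/B)^n$ is birational. The largest open set over which it is an isomorphism is
$G$-stable, and gives $\mathcal{U}$.
\end{proof}

\subsection{Absence of poles}\label{Poles}

Grade $\g$ by the weights of $x$. The associated decreasing filtration is $P$-stable, and $U$ acts
trivially on its graded pieces. Hence any $P$-bundle $Q$ gives a filtration of $Q\times^P\g$ by
subbundles, with
\begin{equation}\label{GrAd}
\gr(Q\times^P\g)=(Q/U)\times^L\g.
\end{equation}
For $Q\in\cC(S)$, the induced filtration of $V(\pi Q)$ is again by subbundles, and \eqref{GrAd}
identifies
\begin{equation}\label{GrV}
\gr V(\pi Q)=V(\iota\xi Q).
\end{equation}
This needs checking only near $p_i\times S$. There choose a local section $e$ of $Q$ for which the
marked point of $Q_{p_i}/P_i$ is $e(p_i)P_i$. In the trivializations given by $e$ and by its image
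in $Q/U$, both $V_a(\pi Q)$ and $V_a(\iota\xi Q)$ are generated by the translates by $u_i^{-1}$ of
the spaces \eqref{Lattice}. These spaces are homogeneous for the grading, which proves
\eqref{GrV}.

Taking determinants of cohomology in \eqref{GrV} gives an isomorphism
\[
\gamma:\pi^*\cD\xrightarrow{\sim}\xi^*\iota^*\cD .
\]

\begin{prop}\label{Key}
Let $R\supset\C$ be a discrete valuation ring with fraction field $K$. Let $E\in\Par_G(R)$ and
$Q\in\cC(K)$ satisfy $\pi Q=E_K$. Then $\xi Q$ extends to an $R$-point $F$ of $\Par_L(d)$ such that
$\gamma^{-1}\bigl(\cD(\iota F)\bigr)\subseteq\cD(E)$.
\end{prop}
\begin{proof}
The reduction $Q$ is a section of $E/P$ over $X_K$. As $G/P$ is proper, this section extends over
the generic point of the special fiber. So $Q$ extends to a $P$-reduction $Q^\circ$ of $E$ over the
complement $X^\circ$ of finitely many closed points of $X_R$. We also remove from $X^\circ$ the
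marked points of the special fiber.

Because $L$ is reductive, the $L$-bundle $Q^\circ/U$ extends to an $L$-bundle $F$ on $X_R$
\cite{CTS}. To recall why, embed $L$ in some $\mathrm{GL}_r$. The associated vector bundle has a
reflexive extension, which is locally free because $X_R$ is a regular surface. The $L$-structure is
a section of a bundle with affine fiber $\mathrm{GL}_r/L$, so it extends by Hartogs' theorem. The
flags of $\xi Q$ extend over $R$ because $L/B_L$ is proper. This makes $F$ an $R$-point of
$\Par_L(d)$.

The identification \eqref{GrV} on $X_K$ extends to $X^\circ$: the remaining points of $X^\circ$ lie
off the marked sections, and there it is the sum of $M$ copies of \eqref{GrAd} for $Q^\circ$. Now
apply Lemma \ref{Ineq} to $V(E)$ and $V(\iota F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Extend}]
The map $\pi^*$ is injective by Lemma \ref{Birat}, since $\Par_G$ is smooth and irreducible. Let
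$s\in\HH(\cC,\pi^*\Lw)$, and let $\bar s$ be the section of $\Lw$ over $\mathcal{U}$ that it
defines. If $\bar s$ extends to $\Par_G$, then the extension pulls back to $s$, because $\cC$ is
smooth and irreducible. So it suffices to show that on each smooth chart of $\Par_G$, the rational
section $\bar s$ has no pole along any prime divisor. We may check this for $\bar s^N$, which by
Proposition \ref{Det} is a rational section of $\cD$.

Put $s_L=j^*\gamma(s^N)\in\HH(\Par_L(d),\iota^*\cD)$. The sections $\gamma(s^N)$ and $\xi^*s_L$ of
$\xi^*\iota^*\cD$ have the same pullback along $j$. They are therefore equal, by Lemmas
\ref{Central} and \ref{Levi}.

Let $R$ be the local ring of a prime divisor in a smooth chart, and let $E\in\Par_G(R)$ be the
corresponding bundle. Then $E_K$ lies in $\mathcal{U}$, so $E_K=\pi Q$ for some $Q\in\cC(K)$. With
$F$ as in Proposition \ref{Key}, we get
\[
\bar s^N(E_K)=s^N(Q)=\gamma^{-1}\bigl(s_L(F_K)\bigr)\in\gamma^{-1}\bigl(\cD(\iota F)\bigr)
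\subseteq\cD(E).
\]
Thus $\bar s^N$ has no pole along the divisor.
\end{proof}

\section{Conclusion of the proof}\label{Conclusion}

\subsection{Reduction to $L$}

Since $\iota^*=j^*\pi^*$, Theorem \ref{Extend} and Lemmas \ref{Central} and \ref{Levi} give the
following.

\begin{cor}\label{ToL}
The pullback $\iota^*:\HH(\Par_G,\Lw)\to\HH(\Par_L(d),\iota^*\Lw)$ is bijective.
\end{cor}

\subsection{Reduction to $L'$}

It remains to express the target in terms of $L'$. We do so by the Levi twisting of
\cite[\S7]{BK}. A superscript $+$ will indicate flags at all of $p_1,\ldots,p_{n+d_0}$. We define a
morphism
\[
\rho:\ \Par^+_{L'}\xrightarrow{\ \rho_1\ }\Par^+_L(0)\xrightarrow{\ \rho_2\ }\Par^+_L(d)
\xrightarrow{\ \rho_3\ }\Par_L(d).
\]
Here $\rho_1$ extends the structure group and $\rho_3$ forgets the last $d_0$ flags. The morphism
$\rho_2$ is an isomorphism, constructed as follows.

Let $z$ be a coordinate at a point $p_i$ with $i>n$, and let $\mathcal{I}\subset L(\C[[z]])$ be
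the preimage of $B_L$. It is the product of $T(\C[[z]])$ and the root groups $U_\alpha(\C[[z]])$
and $U_{-\alpha}(z\C[[z]])$, for $\alpha$ a positive root of $L$. As $\alpha(\mu_P)\in\{0,1\}$,
the group $z^{\mu_P}\mathcal{I}z^{-\mu_P}$ is the preimage of another Borel subgroup
$yB_Ly^{-1}$, with $y\in N_L(T)$. Its roots are obtained from those of $B_L$ by negating the ones
with $\alpha(\mu_P)=1$. Hence $z^{-\mu_P}y$ normalizes $\mathcal{I}$.

By formal gluing \cite{BL}, an $L$-bundle with a flag at $p_i$ is, locally on the base, the same as
a bundle on $X\setminus\{p_i\}$ with an $\mathcal{I}$-orbit of frames on the punctured formal disc.
Right multiplication of these frames by $z^{-\mu_P}y$ is therefore an automorphism of $\Par^+_L$.
It changes the degree by $-\omega_P(\mu_P)$. If $e$ is a frame of $\cO(\nu)$ and the flag at $p_i$
is $vB_L$, then the frame $ev$ is replaced by $(ez^{-v\mu_P})vy$. So $\cO(\nu)$ is replaced by
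$\cO(\nu+v\mu_P)$.

Write $d+d_0\,\omega_P(\mu_P)=d'k_L$. To define $\rho_2$, apply this automorphism at each of the
last $d_0$ points, and then twist by the $Z_0$-bundle $\cO(-d'x)$. The total change in degree is
$-d_0\,\omega_P(\mu_P)+d'k_L=d$, as required.

\begin{lemma}\label{ToLprime}
If $Z_0$ acts trivially on a line bundle $\cN$ on $\Par_L(d)$, then
$\rho^*:\HH(\Par_L(d),\cN)\to\HH(\Par^+_{L'},\rho^*\cN)$ is bijective.
\end{lemma}
\begin{proof}
The morphism $\rho_3$ is a bundle with fiber $(L/B_L)^{d_0}$ and $\rho_2$ is an isomorphism, so
neither changes global sections. Both commute with the action of $Z_0$, which therefore acts
trivially on $\cN_0=\rho_2^*\rho_3^*\cN$.

Consider a family of $L$-bundles of degree zero on $\mathbb{P}^1$. The line bundle associated with
$\omega_P$ is the pullback of a line bundle $\mathcal{T}$ on the base, and a reduction to
$L'=\ker\omega_P$ is a trivialization of $\mathcal{T}$. Thus $\rho_1$ is the $\mathbb{G}_m$-torsor
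of a line bundle $\mathcal{T}$ on $\Par_L^+(0)$, and
$\rho_{1*}\rho_1^*\cN_0=\bigoplus_{k\in\Z}\cN_0\otimes\mathcal{T}^k$. For $k\neq0$, the group $Z_0$
acts on the $k$th summand by the nontrivial character $k\omega_P$, so that summand has no nonzero
sections.
\end{proof}

\begin{lemma}\label{Identify}
On $\Par^+_{L'}=\prod_b\Par^+_{G_b}$, the line bundle $\rho^*\iota^*\Lw$ is the exterior product of
the line bundles $\cL_{\vec w_b}$.
\end{lemma}
\begin{proof}
Every line bundle on this smooth stack is an exterior product. Indeed, on the open substack
$[(L/B_L)^{n+d_0}/L']$ of trivial bundles it agrees with a product of line bundles attached to the
flags, and every prime divisor in the complement is pulled back from one of the factors. By Theorem
\ref{Theta}, a line bundle is therefore given by one level for each $G_b$ and one character of
$T'=T\cap L'$ for each marked point. By Lemma \ref{Weight}, these are determined by the action of
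$T'$ at the split bundles. Varying $\nu$ recovers the levels. Varying the $i$th flag recovers the
$i$th character, because $W_P$ fixes no nonzero character of $T'$.

Consider the split $L'$-bundle given by a cocharacter $\nu$ of $T'$ and by
$v_1,\ldots,v_{n+d_0}\in W_P$. Its image under $\iota\rho$ is the split bundle with cocharacter
$\nu+\sum_{i>n}v_i\mu_P-d'x$ and flags $v_iu_i^{-1}B$ for $i\leq n$. The torus $T'$ acts on this
image through its inclusion in $T$. Since $x^*$ vanishes on the Lie algebra of $T'$, Lemma
\ref{Weight} shows that $T'$ acts on the fiber of $\rho^*\iota^*\Lw$ by the restriction of
\[
-\ell\nu^*-\sum_{i\leq n}v_i(u_i^{-1}\lambda_i)-\sum_{i>n}v_i(\ell\mu_P^*).
\]
On $\g_b$, the form defining $\nu^*$ is $m_b$ times the normalized form. So by Lemma \ref{Weight}
for the groups $G_b$, the exterior product of the $\cL_{\vec w_b}$ gives the same character.
\end{proof}

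\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{ToL} and Lemmas \ref{Central} and \ref{ToLprime}, pullback along $\iota\rho$ is
an isomorphism from $\HH(\Par_G,\Lw)$ to $\HH(\Par^+_{L'},\rho^*\iota^*\Lw)$. By Lemma
\ref{Identify} and the K\"unneth formula, the latter space is
$\bigotimes_b\HH(\Par^+_{G_b},\cL_{\vec w_b})$. Theorem \ref{Theta} identifies both sides with the
stated spaces of conformal blocks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bundles}]
We follow the argument of \cite{Sch}. Restriction to trivial bundles is the usual embedding of
$\CB_{\g,\vec w}$ in the space of invariants
$A_\g=(V_{\lambda_1}^*\otimes\cdots\otimes V_{\lambda_n}^*)^G$, where $V_\lambda$ is the
irreducible module of highest weight $\lambda$. The same holds for each $\g_b$. When $d=d_0=0$, the
morphism $\iota\rho$ preserves trivial bundles, and acts on their flags by
$lB_L\mapsto lu_i^{-1}B$. This gives a map $\psi:A_\g\to\bigotimes_bA_{\g_b}$ that depends neither
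on the points nor on the level. By Theorem \ref{Main}, $\psi$ maps $\CB_{\g,\vec w}$ isomorphically
onto $\bigotimes_b\CB_{\g_b,\vec w_b}$.

For $d=0$, condition \eqref{Face} does not involve $\ell$. For large $\ell$ all invariants are
conformal blocks, so $\psi$ is bijective; this is Roth's theorem. The duals of
$\mathbb{V}_{\g,\vec w}$ and $\bigotimes_b\mathbb{V}_{\g_b,\vec w_b}$ are subbundles of the
constant bundles on $\Mbar$ with fibers $A_\g$ and $\bigotimes_bA_{\g_b}$
\cite[proof of Lemma 2.5]{Fak}. They correspond under $\psi$ over the dense open set
$\mathrm{M}_{0,n}$, and hence everywhere.
\end{proof}

We close with an example that checks the sign of the added weight.

\begin{examp}
Take $G=\mathrm{SL}_4$ and $G/P=\mathbb{P}^3$, with $\omega_P=\omega_1$. Let $u_1=u_2$ be the
reflection in $\alpha_1$, and let $u_3=1$. The hyperplane class $H$ satisfies $H^{\ast4}=q$, so
$\sigma_{u_1}\ast\sigma_{u_2}\ast\sigma_{u_3}=H^{\ast7}=q[\mathrm{pt}]$. The weights
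$(\omega_2,\omega_2,0)$ at level one satisfy \eqref{Face} with $d=1$, and their space of conformal
blocks is a line. Here $L'=\mathrm{SL}_3$, and we may take $\mu_P=-\alpha_1^\vee$ and $d_0=1$. In
terms of the fundamental weights $\omega_1',\omega_2'$ of $L'$, the reduced weights are
$(\omega_1',\omega_1',0,\omega_1')$. At level one these also give a line, whereas replacing the
last weight by its dual $\omega_2'$ would give zero.
\end{examp}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal{G}$-torsors on a
compact Riemann surface}, J. Algebraic Geom. 24 (2015).

\bibitem{BL} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris
S\'er. I Math. 320 (1995).

\bibitem{BKi1} P. Belkale and J. Kiers, \emph{Extremal rays in the Hermitian eigenvalue problem
for arbitrary types}, arXiv:1803.03350.

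\bibitem{BKi2} P. Belkale and J. Kiers, \emph{Vertices in multiplicative eigenvalue problem for
arbitrary groups}, arXiv:2306.16676.

\bibitem{BK} P. Belkale and S. Kumar, \emph{The multiplicative eigenvalue problem and deformed
quantum cohomology}, Adv. Math. 288 (2016); arXiv:1310.3191.

\bibitem{BR} I. Biswas and N. Raghavendra, \emph{Determinants of parabolic bundles on Riemann
surfaces}, Proc. Indian Acad. Sci. Math. Sci. 103 (1993).

\bibitem{BG} A. Braverman and D. Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150
(2002).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et
composantes connexes r\'eelles}, Math. Ann. 244 (1979).

\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann.
Inst. Fourier 61 (2011).

\bibitem{DS} V. Drinfeld and C. Simpson, \emph{$B$-structures on $G$-bundles and local
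triviality}, Math. Res. Lett. 2 (1995).

\bibitem{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012);
arXiv:0904.2918.

\bibitem{Fal} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic
Geom. 2 (1993).

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology},
Proc. Sympos. Pure Math. 62, Part 2 (1997); arXiv:alg-geom/9608011.

\bibitem{HLHJ} D. Halpern-Leistner, A. Fernandez Herrero and T. Jones, \emph{Moduli spaces of
sheaves via affine Grassmannians}, J. Reine Angew. Math. 809 (2024).

\bibitem{Hei} J. Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications
to $\mathcal{G}$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Article 11.

\bibitem{Hof} N. Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve}, in Affine flag
manifolds and principal bundles, Birkh\"auser, 2010.

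\bibitem{HN} Y. Holla and M. S. Narasimhan, \emph{A generalisation of Nagata's theorem on ruled
surfaces}, Compositio Math. 127 (2001).

\bibitem{KTT} R. King, C. Tollu and F. Toumazet, \emph{Factorisation of Littlewood--Richardson
coefficients}, J. Combin. Theory Ser. A 116 (2009).

\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable
curves I}, Math. Scand. 39 (1976).

\bibitem{KNR} S. Kumar, M. S. Narasimhan and A. Ramanathan, \emph{Infinite Grassmannians and
moduli spaces of $G$-bundles}, Math. Ann. 300 (1994).

\bibitem{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic
$G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem{Res1} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue
problem}, Invent. Math. 180 (2010).

\bibitem{Res2} N. Ressayre, \emph{Reductions for branching coefficients}, arXiv:1102.0196.

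\bibitem{Roth} M. Roth, \emph{Reduction rules for Littlewood--Richardson coefficients}, Int. Math.
Res. Not. (2011); arXiv:1004.5133.

\bibitem{Sch} M. Schuster, \emph{Rank reduction of conformal blocks}, arXiv:1512.03877.

\bibitem{Sor} C. Sorger, \emph{On moduli of $G$-bundles on a curve for exceptional $G$}, Ann. Sci.
\'Ecole Norm. Sup. 32 (1999).

\bibitem{Tel} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem{TW} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes
and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\end{thebibliography}
\end{document}
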